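\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Delay-coupled lasers: a global threshold and a sharp scaling law for all delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two weakly damped class-B lasers, each of which modulates the pump of the other after a delay. Perturbation methods predict a periodic output whose amplitude grows as the one-fourth power of the excess coupling. We prove a global law near threshold that applies to every solution, periodic or not, and is uniform in the delays. Below the lowest Hopf threshold all solutions tend to the steady state. Above it, the long-time mean-square intensity deviations obey an explicit inequality with a linear and a quadratic term. The quadratic term gives the one-fourth power law. The linear term, which is missing from the leading-order amplitude equations, gives a square-root law at onset and keeps the bound finite at resonance. We construct periodic solutions that attain the inequality asymptotically, so its coefficients cannot be improved.
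\end{abstract}

\section{Introduction}

Carr, Schwartz, Kim and Roy \cite{CSKR} analyzed two lasers with delayed, asymmetric optoelectronic coupling, a configuration studied experimentally in \cite{Kim}. For weak coupling they found a Hopf bifurcation to oscillations at the relaxation frequency, which they called the internal mode. When the round-trip delay is an odd multiple of half the relaxation period, their multiple-scale analysis gives an amplitude proportional to the one-fourth power of the distance from the bifurcation point. The prefactor has a pole, or resonance, when the two couplings are balanced against the two damping rates. The same formula had been obtained without delay by Carr, Taylor and Schwartz \cite{CTS}, who noted that a higher-order calculation would be needed near the pole.

These results are formal, and they describe one branch of periodic solutions. Lasers with delay can have many other solutions. A single laser with optoelectronic feedback has isolated branches of larger amplitude \cite{PE}, and with a long delay it becomes quasiperiodic close to onset \cite{Kov}. A local calculation therefore does not show that the output is steady below threshold, or that the scaling law limits the output above it.

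In this paper we prove both statements for weak damping and couplings of the order of the damping. Let $\mu$ be the relative excess of the coupling product over its lowest Hopf value. If $\mu<0$, every solution tends to the steady state, whatever the delays. If $\mu\ge0$ is small, the long-time mean-square intensity deviations $A_1,A_2$ of every solution satisfy
\begin{equation}\label{intro}
\frac{(4a_1^2+a_2^2)A_1+(a_1^2+4a_2^2)A_2}{18(a_1^2+a_2^2)}
+\frac{(A_1-A_2)^2}{72\e^2(a_1^2+a_2^2)}\le(1+o(1))\,\mu ,
\end{equation}
where $\e a_j$ are the damping rates. Near resonance the second term is to be omitted. The $o(1)$ tends to zero with $\e$ and $\mu$, uniformly in the delays and the initial data, and equality is attained asymptotically. For identical lasers the second term alone is the law of \cite{CSKR}. Thus that law is an upper envelope for all the dynamics at all delays, with a correction that dominates at onset.

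Related work on delayed lasers has used amplitude equations with a slow delay \cite{PEGK,Kov}, averaging for periodic solutions \cite{CHE}, and center-manifold reduction at a fixed delay \cite{ZW}. Stability for all delays is well understood for linear systems \cite{YWPT}. We know of no earlier bound for this model that covers all solutions and is sharp at threshold.

Our method combines several known ideas. The undamped laser is a Toda oscillator \cite{OP}, and its averaged energy balance was used for periodic solutions in \cite{CTS}. We apply that balance at a maximum of the energy, in the manner of Razumikhin \cite{HVL}. We then bound time averages through identities satisfied by invariant measures, as in \cite{TGD}. These identities contain frequency weights, as in the multiplier form of the small-gain theorem \cite{MR,Za}. The new step is an identity in which the linear threshold appears exactly and all errors are small relative to the leading nonlinear terms.

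Section~\ref{s:model} presents the model, and Sec.~\ref{s:stab} treats the stability of the steady state. The scaling law is proved in Sec.~\ref{s:law} and shown to be sharp in Sec.~\ref{s:sharp}. We discuss the results in Sec.~\ref{s:disc}. The longer estimates are in the appendices.

\section{Class-B model}\label{s:model}

We use the scaled equations of \cite{CSKR} with equal relaxation frequencies ($\beta=1$), as in the nonlinear analysis there:
\begin{equation}\label{model}
y_j'=x_j(1+y_j),\qquad x_j'=-y_j-\e x_j(a_j+by_j)-\delta_ky_k(t-\tau_k).
\end{equation}
Throughout, $\{j,k\}=\{1,2\}$. The variables $y_j$ and $x_j$ are the deviations of the intensity and the inversion from steady state. The pump levels fix $a_1,a_2>b>0$. The couplings $\delta_j$ may have either sign, and $\tau_j\ge0$. Initial data are continuous with positive intensities, $y_j>-1$. We write
\begin{gather*}
\Delta=\delta_1\delta_2,\quad \tau_s=\tau_1+\tau_2,\quad d_j=\delta_j/\e,\quad
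\rho=\frac{a_2|\delta_2|}{a_1|\delta_1|},\quad f_j=-\delta_ky_k(t-\tau_k),\\
\alpha_j=\e a_j,\quad c=\e b,\quad p_j=\alpha_j-c>0,\quad q_j=1-p_jc,\quad u_j=\ln(1+y_j).
\end{gather*}
The energy $E_j=x_j^2/2+y_j-u_j$ and the variable $\tilde x_j=x_j+cy_j$ satisfy
\begin{equation}\label{energy}
E_j'=-\e(a_j+by_j)x_j^2+x_jf_j,\qquad \tilde x_j'=-p_j\tilde x_j-q_jy_j+f_j .
\end{equation}

By the \emph{mean squares} $(A_1,A_2)$ of a solution we mean any limit point, as $T\to\infty$, of $T^{-1}\int_0^T(y_1^2,y_2^2)\,dt$. In this notation the result of \cite{CSKR}, for $\tau_s=n\pi$ with $n$ odd, is
\begin{equation}\label{old}
\frac{(\rho-1)^2A_2^2}{36\e^2(a_1+a_2)^2}=\frac{\Delta}{\Delta_H}-1,\qquad A_1=\rho A_2,\qquad \Delta_H=\e^2a_1a_2 .
\end{equation}
The resonance is at $\rho=1$.

\section{Stability of the steady state}\label{s:stab}

\subsection{Characteristic equation}

The characteristic equation is $P_1(\lambda)P_2(\lambda)=\Delta e^{-\lambda\tau_s}$, where $P_j(\lambda)=\lambda^2+\alpha_j\lambda+1$. With $\zeta=1-\omega^2$ we have
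\[
|P_j(i\omega)|^2=\kappa_j(\zeta):=\zeta^2+\alpha_j^2(1-\zeta).
\]
Let $\zeta_c=1-\omega_c^2$ minimize $\kappa_1(\zeta)\kappa_2(\zeta)$, and define
\[
\kappa_j=\kappa_j(\zeta_c),\qquad \Delta_c=\sqrt{\kappa_1\kappa_2},\qquad \mu=|\Delta|/\Delta_c-1 .
\]
By the maximum principle, $|P_1P_2|\ge\Delta_c$ for $\Re\lambda\ge0$. Hence the steady state is linearly stable for all delays if $\mu<0$.

If $\mu>0$ and $\omega_c\ne0$, it is unstable for some delays. Indeed, take $\lambda=s+i\omega_c$ with $s>0$ small. The moduli in the characteristic equation agree when $\tau_s=s^{-1}\ln|\Delta/P_1P_2|$. This delay tends to infinity as $s\to0$, so the phases also agree for some $s$.

For small $\e$ the minimum is interior, which gives the exact relation
\begin{equation}\label{theta}
\theta_1+\theta_2=0,\qquad \theta_j:=(\alpha_j^2-2\zeta_c)/\kappa_j .
\end{equation}
Thus $2\zeta_c$ lies between $\alpha_1^2$ and $\alpha_2^2$. It follows that $\kappa_j=\alpha_j^2(1+O(\e^2))$ and
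\[
\frac{\zeta_c}{\kappa_j}=\nu_j+O(\e^2),\qquad \theta_j=1-2\nu_j+O(\e^2),\qquad \nu_j:=\frac{a_k^2}{a_1^2+a_2^2}.
\]
In particular, $\Delta_c=\Delta_H(1+O(\e^2))$.

\subsection{An explicit global threshold}

A Lyapunov function of Lur'e type gives a first global result. It needs no asymptotics and no restriction on the ratio of the couplings.

\begin{proposition}\label{prop}
Let $q_j>0$ and $\hat\kappa_j=4cp_jq_j$. If $\Delta^2<\hat\kappa_1\hat\kappa_2$, then every solution tends to the steady state, for all delays. If $a_1=a_2=2b$ and $2c^2<1$, this condition is exactly $\mu<0$.
\end{proposition}

\begin{proof}
Let $V_j=\tilde x_j^2/2+q_j(y_j-u_j)$. By \eqref{energy},
\[
V_j'=-p_j\tilde x_j^2+\tilde x_jf_j-q_jcy_j^2,\qquad\text{so}\qquad 4p_jV_j'\le f_j^2-\hat\kappa_jy_j^2 .
\]
Choose $\ell>0$ with $\ell\delta_1^2<\hat\kappa_1$ and $\delta_2^2<\ell\hat\kappa_2$. The functional
\[
4p_1V_1+4\ell p_2V_2+\delta_2^2\int_{t-\tau_2}^ty_2^2+\ell\delta_1^2\int_{t-\tau_1}^ty_1^2
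\]
has derivative at most $-(\hat\kappa_1-\ell\delta_1^2)y_1^2-(\ell\hat\kappa_2-\delta_2^2)y_2^2$. Hence the solution is bounded and $y_j\in L^2$. Since $y_j'$ is bounded, $y_j\to0$, and then $\tilde x_j\to0$ by \eqref{energy}. If $a_j=2b$, then $\hat\kappa_j=4c^2(1-c^2)=\min\kappa_j(\zeta)$.
\end{proof}

The computations in \cite{CSKR} use $a_j=2$ and $b=1$, so for them the threshold $4\e^2(1-\e^2)$ is exact. At other pump levels the proposition falls short of $\Delta_c$ by a fixed factor. The next section removes this loss.

\section{Global scaling law for the internal mode}\label{s:law}

\subsection{Main result}

Define the positive weights
\[
w_j=\frac{4-3\nu_j}{18}=\frac{4a_j^2+a_k^2}{18(a_1^2+a_2^2)} .
\]

\begin{theorem}\label{main}
Fix $a_1,a_2>b>0$, $K>1$ and $0<\eta<1$. There are $\e_0,\mu_0,C>0$ such that the following holds when $0<\e\le\e_0$, $K^{-1}\le|d_j|\le K$ and $\mu\le\mu_0$, for all delays and every solution of \eqref{model}.
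\begin{enumerate}
\item[(i)] If $\mu<0$, the solution tends to the steady state.
\item[(ii)] If $\mu\ge0$, then $A_1=\rho A_2(1+O(\e+\mu))$ and
\[
w_1A_1+w_2A_2\le(1+\eta)\mu .
\]
\item[(iii)] If $\mu\ge0$ and $|\rho-1|\ge\eta$, then $\limsup_{t\to\infty}|y_j|\le C\sqrt\e$ and
\begin{equation}\label{law}
w_1A_1+w_2A_2+\frac{(\rho-1)^2A_2^2}{72\e^2(a_1^2+a_2^2)}\le(1+\eta)\mu .
\end{equation}
\end{enumerate}
\end{theorem}

The rest of this section is the proof. Constants depend only on $a_j,b,K$ and, where it is involved, $\eta$. They never depend on the delays or on the solution unless we say so.

\subsection{Reduction to small amplitudes}

The following bound is proved in App.~\ref{a:bound}.

\begin{lemma}\label{bound}
For small $\e$, every solution exists for all $t\ge0$ and satisfies $\limsup_{t\to\infty}(|x_j|+|u_j|)\le C$.
\end{lemma}

Given a solution, let $\mathcal A$ be the set of locally uniform limits of its translates by times tending to $+\infty$. This is a compact, translation-invariant set of solutions defined on all of $\mathbb R$. Put $z_j=y_j-ix_j$. Let $M$ be the maximum of $|z_1|$ and $|z_2|$ on $\mathcal A$, and let $E_j^*$ be the maximum of $E_j$. Some element of $\mathcal A$ has $E_j(0)=E_j^*$. By \eqref{energy}, this element satisfies
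\begin{equation}\label{max}
\int_{-T}^0\big[(a_j+by_j)x_j^2+d_kx_jy_k(t-\tau_k)\big]dt\le0\qquad\text{for all }T>0 .
\end{equation}

\begin{lemma}\label{small}
Along any sequence of parameters and solutions with $\e\to0$ and $\limsup\mu\le0$, we have $M\to0$. If also $|\rho-1|\ge\eta$, then $M^2=O(\e)$.
\end{lemma}

\begin{proof}
We pass to subsequences as needed, so that $d_j$ and $E_j^*$ converge. The limits satisfy $|d_1d_2|\le a_1a_2$. Write $e_j=\lim E_j^*$.

We first record two facts about the Toda system $x'=-y$, $y'=x(1+y)$. On its periodic orbit of energy $e$, averaging $(x^3)'$ and $(xy)'$ shows that $x^2y$ has mean zero and that $x^2$ and $y^2$ have a common mean $m(e)$. Moreover, $m$ is nondecreasing. To see this, let $\mathcal J(e)$ be the area enclosed by the orbit in the $(u,x)$ plane. Then $\mathcal J'$ is the period and $m=\mathcal J/\mathcal J'$. The energy is convex in $(u,x)$, so $\sqrt{\mathcal J}$ is concave by the Brunn--Minkowski inequality. Hence $\ln \mathcal J$ is concave, as required.

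Suppose $e_j>0$. In \eqref{max}, laser $j$ and the delayed laser $k$ converge locally uniformly to Toda orbits of energies $e_j$ and $e'\le e_k$. Take this limit, divide by $T$ and let $T\to\infty$. We obtain $e'>0$ and
\[
a_jm(e_j)\le|d_k|\,|\text{mean of }x_jy_k|<|d_k|\sqrt{m(e_j)m(e_k)} .
\]
The Cauchy--Schwarz inequality is strict because $x_j$ and $y_k$ cannot be proportional: the range of $x$ on a Toda orbit is symmetric about zero, and that of $y$ is not. Since $e_k>0$, the same inequality holds with $j$ and $k$ exchanged. The product of the two gives $a_1a_2<|d_1d_2|$, a contradiction. Hence $M\to0$.

Now suppose $M^2/\e\to\infty$. On $\mathcal A$,
\[
z_j'=iz_j+\tfrac i4(z_j^2-\bar z_j^2)+O(\e M).
\]
Let $\hat z=z-z^2/4-\bar z^2/12+\cdots$, with the cubic terms chosen to remove the nonresonant monomials. Then
\[
\hat z_j'=i(1-|\hat z_j|^2/24)\hat z_j+O(M^4+\e M).
\]
Let $r_j^*=\lim\sqrt{2E_j^*}/M$, and take $j$ with $r_j^*>0$. For the solution in \eqref{max}, regard
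\[
W_j=M^{-1}e^{-it}\hat z_j(t),\qquad W_k=M^{-1}e^{-it}\hat z_k(t-\tau_k)
\]
as functions of $s=M^2t$. They converge locally uniformly to solutions of $dW/ds=-i|W|^2W/24$, with constant moduli $r_j^*$ and $r'\le r_k^*$. Put $T=L/M^2$ in \eqref{max}. The rapidly oscillating terms vanish in the limit, leaving
\[
\int_{-L}^0\big[a_j|W_j|^2-d_k\Im(W_j\overline W_k)\big]ds\le0 .
\]
If $r'\ne r_j^*$, the second term has a bounded integral, which is impossible for large $L$. Therefore $r'=r_j^*$ and $a_j\le|d_k|$. Since $r_k^*>0$, we also have $a_k\le|d_j|$. Together with $|d_1d_2|\le a_1a_2$, this forces $\rho\to1$.
\end{proof}

From now on $\sigma=\e+M$ may be taken as small as we please. In case (iii) we have $\sigma\le C\sqrt\e$, which proves the pointwise bound stated there.

\subsection{Fundamental and second harmonic}

Take a sequence of times along which the mean squares converge. Along a subsequence, the time averages converge to a translation-invariant probability measure on $\mathcal A$. We write $\ip{\cdot}$ for its expectation, and $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the $L^2$ product and norm. Thus $A_j=\|y_j\|^2$.

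Time translations form a unitary group. Its generator $D$ is skew-adjoint, acts as $d/dt$, and satisfies $\ip{D\phi}=0$. We denote its spectral variable by $i\omega$. A delay is a unitary operator that commutes with functions of $D$, and this is all we shall use about the delays.

With $r_j=x_j-Dy_j=-x_jy_j=\frac12\Im z_j^2$, the model reads
\begin{equation}\label{f}
f_j=Dx_j+y_j+\alpha_jx_j-cr_j=P_j(D)y_j+(D+p_j)r_j .
\end{equation}
Let $\Pi$ be the spectral projection onto the band $\frac12\le|\omega|\le\frac32$. On its range $D$ is bounded. Let $X_j,Y_j,F_j,R_j$ be the projections of $x_j,y_j,f_j,r_j$, and write $\phi^\perp=\phi-\Pi\phi$. With $N=D^2+1-\zeta_c$, define
\begin{equation}\label{G}
\begin{aligned}
G_j&=F_j-\alpha_jX_j-\zeta_cY_j\\
&=DX_j+(1-\zeta_c)Y_j-cR_j=NY_j+(D-c)R_j .
\end{aligned}
\end{equation}
This quantity vanishes for the critical linear mode. We shall use
\begin{gather*}
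s_j=\|Y_j\|^2,\qquad n_j=\ip{Y_j,NY_j},\qquad h_j=\ip{|z_j|^4}/72,\\
Q=h_1+h_2,\qquad \Gamma=\e^{-2}(\|G_1\|^2+\|G_2\|^2).
\end{gather*}
The next lemma, proved in App.~\ref{a:harm}, describes the effect of the second harmonic. None of its error terms involves the second moments $s_j$, which is what allows us to reach the threshold exactly.

\begin{lemma}\label{harm}
For small $\sigma$ we have $\|R_j\|=O(\sigma\sqrt Q)$, $\|y_j^\perp\|=O(\sqrt Q)$, and
\begin{align}
\ip{X_j,R_j}&=3h_j+O(\sigma Q),\label{XR}\\
\ip{X_j,Y_j}-c\ip{X_j,R_j}&=\alpha_jh_j+O(\e\sigma(Q+\Gamma)),\label{XY}\\
h_k&=(\alpha_j/\delta_k)^4h_j+O(\sigma Q+\sigma\sqrt{Q\Gamma}).\label{hh}
\end{align}
\end{lemma}

\subsection{Bifurcation identity}

We drop the index $j$ where possible and put $\mathcal E=\sigma(Q+\Gamma)$. From \eqref{G}, the relation $DY=X-R$ and Lemma~\ref{harm},
\begin{align}
\ip{G,X}+\zeta_c\ip{X,Y}&=\ip{X,Y}-c\ip{X,R}=\alpha h+O(\e\mathcal E),\notag\\
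\ip{G,Y}&=n-\ip{X,R}+\|R\|^2-c\ip{X,Y}\notag\\
&=n-3h+O(\sigma Q+\e^2\Gamma),\label{GY}\\
\|X\|^2&=\|DY\|^2+2\ip{X,R}-\|R\|^2\notag\\
&=(1-\zeta_c)s-n+6h+O(\mathcal E).\label{XX}
\end{align}
Expanding $\|F\|^2=\|G+\alpha X+\zeta_cY\|^2$ with these three relations gives
\[
\|F\|^2=\kappa s-(\alpha^2-2\zeta_c)n+\|G\|^2+(8\alpha^2-6\zeta_c)h+O(\e^2\mathcal E).
\]
On the other hand, $\|F_j\|^2=\delta_k^2s_k$. Define $g_j=\delta_k^2/\kappa_j$. These gains are bounded above and below, and $g_1g_2=(1+\mu)^2$. We obtain
\begin{equation}\label{I1}
g_js_k=s_j-\theta_jn_j+T_j+O(\mathcal E),\qquad T_j:=\frac{\|G_j\|^2}{\kappa_j}+36w_jh_j .
\end{equation}

To eliminate $n_j$ we compute $\ip{F,NF}$. Let $\varpi=\e\sqrt\Gamma+\sigma\sqrt Q$. By \eqref{G}, $\|NY\|$ and $\|R\|$ are $O(\varpi)$. Put
\[
F^0=F-G=(\alpha D+\zeta_c)Y+\alpha R .
\]
Then $\|NF^0\|=O(\e\varpi)$, and also $\|NF_j\|=|\delta_k|\,\|NY_k\|=O(\e\varpi)$. Since $\zeta_c^2-\alpha^2D^2=\kappa-\alpha^2N$, we have $\ip{F^0,NF^0}=\kappa n+O(\e^2\varpi^2)$. Therefore
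\[
\ip{F,NF}=\ip{F^0,NF^0}+\ip{G,NF+NF^0}=\kappa n+O(\e^2\varpi^2+\e^2\varpi\sqrt\Gamma).
\]
Because $\ip{F_j,NF_j}=\delta_k^2n_k$, this says
\begin{equation}\label{I2}
g_jn_k=n_j+O(\e\Gamma+\sigma\sqrt{Q\Gamma}+\sigma^2Q).
\end{equation}

Now add \eqref{I1} for $j=1$ to $g_1$ times \eqref{I1} for $j=2$. The terms in $s_2$ cancel. By \eqref{theta} and \eqref{I2}, so do the terms in $n_j$, up to $O(\mathcal E)$. The result is
\begin{equation}\label{key}
(2\mu+\mu^2)s_1=T_1+g_1T_2+O(\sigma(Q+\Gamma)).
\end{equation}
The sum $T_1+g_1T_2$ is at least a positive constant times $Q+\Gamma$, so it absorbs the error when $\sigma$ is small.

If $\mu\le0$, then \eqref{key} gives $Q=0$. The measure is concentrated at the steady state, which therefore belongs to $\mathcal A$. For $\mu<0$ the steady state is locally asymptotically stable by Sec.~\ref{s:stab} and the principle of linearized stability \cite{HVL}. The solution comes arbitrarily close to it over a whole delay interval, and so converges to it. This proves (i), and also (ii) and (iii) for $\mu=0$.

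Let $\mu>0$. We may assume $Q>0$. Then \eqref{key} gives $s_1>0$ and $Q+\Gamma=O(\mu s_1)$. By \eqref{GY}, $n_1=O((\e+\mu)s_1)$. Using \eqref{I1} and $g_1/g_2=\rho^2(1+O(\e^2))$, we find that
\begin{equation}\label{ratio}
s_1/s_2,\quad g_1,\quad 1/g_2\quad\text{all equal}\quad\rho\,(1+O(\e+\mu)).
\end{equation}
Set $\gamma_j=\|G_j\|^2/(\kappa_js_j)$ and $H_j=18h_j/s_j$. Dividing \eqref{key} by $2s_1$ yields
\begin{equation}\label{star}
w_1H_1+w_2H_2+\tfrac12(\gamma_1+\gamma_2)=\mu\,(1+O(\sigma+\mu)).
\end{equation}
By Lemma~\ref{harm} and \eqref{XX}, both $A_j$ and $\|X_j\|^2$ equal $s_j(1+O(\e+\mu))$. Jensen's inequality then gives
\begin{equation}\label{jensen}
H_j=\frac{\ip{|z_j|^4}}{4s_j}\ge\frac{(\|X_j\|^2+A_j)^2}{4s_j}=A_j(1+O(\e+\mu)).
\end{equation}
Equations \eqref{ratio}--\eqref{jensen} prove (ii).

\subsection{Away from resonance}

Two lasers with different amplitudes have different natural frequencies. We now show that this mismatch forces $\gamma_1+\gamma_2$ to be large.

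Let $|\rho-1|\ge\eta$ and $H=H_1+H_2$. Below, $o(\cdot)$ refers to $\e,\mu\to0$. We have $Q/s_j=O(H)$, $\Gamma/s_j=O(\mu)$ and $\sigma\le C\sqrt\e$. Hence
\[
\sigma\sqrt{Q\Gamma}/s_j\le C\sqrt{\e\mu H}\le C\mu^{1/4}(H+\e\sqrt\mu).
\]
After division by $s_j$, all the errors in \eqref{hh}, \eqref{GY} and \eqref{I2} are therefore $o(H+\e\sqrt\mu)$. Up to errors of this size, those equations and \eqref{ratio} give
\[
H_1=\rho H_2,\qquad \frac{n_j}{s_j}=\frac{\ip{G_j,Y_j}}{s_j}+\frac{H_j}6,\qquad \frac{n_1}{s_1}=\frac{n_2}{s_2}.
\]
Since $|\ip{G_j,Y_j}|/s_j\le\sqrt{\kappa_j\gamma_j}$, the Cauchy--Schwarz inequality yields
\[
|\rho-1|H_2\le6\e\sqrt{(a_1^2+a_2^2)(\gamma_1+\gamma_2)}+o(H+\e\sqrt\mu).
\]
As $\gamma_j=O(\mu)$, it follows first that $H=O(\e\sqrt\mu)$. Squaring then gives
\[
\frac{(\rho-1)^2H_2^2}{72\e^2(a_1^2+a_2^2)}\le\tfrac12(\gamma_1+\gamma_2)+o(\mu).
\]
Insert this into \eqref{star} and use \eqref{jensen}. We obtain \eqref{law}, which completes the proof of Theorem~\ref{main}.

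\section{Periodic solutions that attain the bound}\label{s:sharp}

To construct extremal solutions we prescribe the amplitudes and solve for the couplings and delays.

\begin{theorem}\label{sharp}
Let $S_1,S_2>0$ with $K^{-1}\le S_1/S_2\le K$. Suppose that $\e$, $S=S_1+S_2$ and $\Omega=(S_1-S_2)/\e$ are small, and let $o(1)$ refer to their tending to zero. There are positive couplings, delays and a periodic solution of \eqref{model} such that $A_j/S_j$, $\rho S_2/S_1$ and $d_k\sqrt{S_k/S_j}/a_j$ are $1+o(1)$, and
\begin{equation}\label{attain}
\mu=(1+o(1))\Big[w_1S_1+w_2S_2+\frac{\Omega^2}{72(a_1^2+a_2^2)}\Big].
\end{equation}
Alternatively, for any fixed odd $n\ge1$, we may require $\tau_s=n\pi$. Then \eqref{attain} is replaced by
\begin{equation}\label{fixed}
\frac\Delta{\Delta_H}-1=(1+o(1))\Big[\sum_j\frac{(4a_j+a_k)S_j}{18(a_1+a_2)}+\frac{\Omega^2}{36(a_1+a_2)^2}\Big].
\end{equation}
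\end{theorem}

\begin{proof}
We seek $y_j=B_j(e^{i\omega t}+e^{-i\omega t})$ plus other harmonics, with $B_j=\sqrt{S_j/2}$. Appendix~\ref{a:per} constructs such a solution, continuously in $\omega$, for all $\omega$ in an interval near $1$. Its couplings and delays are given by
\begin{equation}\label{ZB}
\delta_ke^{-i\omega\tau_k}=-Z_jB_j/B_k .
\end{equation}
The real parts $\zeta_j=\Re Z_j$ run from $\e(1+o(1))$ to $-\e(1+o(1))$ across the interval, and
\begin{equation}\label{Z1}
\zeta_1-\zeta_2=-(\tfrac16+o(1))\e\Omega+O(\e S),\qquad \Im Z_j=\alpha_j(\omega+O(S)).
\end{equation}
Also $\omega^2=1-\zeta_j+O(S)$. Wherever $\zeta_j=o(\e)$,
\begin{equation}\label{Z2}
|Z_j|^2=\kappa_j(\zeta_j)+\alpha_j^2\big(\tfrac5{18}S_j+o(S)\big).
\end{equation}
At such frequencies \eqref{ZB} gives the claims about $d_k$ and $\rho$, and $\Delta=|Z_1Z_2|$.

For \eqref{attain}, use the intermediate value theorem to choose $\omega$ with $\sum_j(\zeta_j-\zeta_c)/a_j^2=0$. Then $\zeta_j-\zeta_c=a_j^2(\zeta_j-\zeta_k)/(a_1^2+a_2^2)=o(\e)$, and
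\[
\frac{|Z_j|^2}{\kappa_j}=1-\theta_j(\zeta_j-\zeta_c)+\frac{(\zeta_j-\zeta_c)^2}{\kappa_j}+\frac5{18}S_j+o(S).
\]
Multiplying the two expressions and using \eqref{theta} and \eqref{Z1}, we get
\[
(1+\mu)^2=1+\sum_j\Big(\frac5{18}+\frac{\theta_j}6\Big)S_j+\frac{\Omega^2}{36(a_1^2+a_2^2)}+o(S+\Omega^2).
\]
Since $5/18+\theta_j/6=2w_j+O(\e^2)$, this is \eqref{attain}.

For \eqref{fixed}, write $\arg Z_j=\pi/2-\varphi_j$. By \eqref{ZB}, $\omega\tau_k=\pi/2+\varphi_j$ modulo $2\pi$. We can therefore take $\tau_s=n\pi$ if $\varphi_1+\varphi_2=n\pi(\omega-1)$. The intermediate value theorem again provides such an $\omega$. As $\tan\varphi_j=\zeta_j/\Im Z_j$, this condition and \eqref{Z1} give
\[
\zeta_j=\frac{a_j(\zeta_j-\zeta_k)}{a_1+a_2}+O(\e S).
\]
Substitute this into $|Z_j|^2/\alpha_j^2=1-\zeta_j+\zeta_j^2/\alpha_j^2+5S_j/18+o(S)$ and multiply the two expressions to obtain \eqref{fixed}.
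\end{proof}

Taking $S_1=S_2$ in \eqref{attain} shows that Theorem~\ref{main}(ii) is sharp. Taking a fixed ratio $S_1/S_2\ne1$ shows that \eqref{law} is sharp, whichever of its terms dominates.

\section{Discussion}\label{s:disc}

We have shown that, for weak damping, the lowest Hopf threshold of the coupled lasers is also their threshold for global stability at all delays. No isolated branch, pulsating state or chaotic set exists below it in the parameter range of Theorem~\ref{main}.

Above threshold and away from resonance, \eqref{law} has two regimes. For $\mu\ll\e^2$ the linear term dominates, and the largest possible root-mean-square amplitude is of order $\mu^{1/2}$. For $\mu\gg\e^2$ the quadratic term dominates, and it is of order $\e^{1/2}\mu^{1/4}$. When $a_1=a_2$, the coefficient of the quadratic term equals that in \eqref{old}. In this regime the branch found in \cite{CSKR} is therefore asymptotically the largest motion available at any delay. When $a_1\ne a_2$, a different delay increases $A_2$ at the same $\mu$ by the factor $\sqrt{2(a_1^2+a_2^2)}/(a_1+a_2)$, and no solution does better.

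Equation \eqref{fixed} justifies \eqref{old} as an intermediate asymptotic law at the delays used in \cite{CSKR}. It also shows that the exponent at the Hopf point itself is $1/2$. The linear term comes from the second harmonic, which adds to the losses and shifts the frequency but receives no net energy from the coupling at leading order. This term does not vanish at $\rho=1$, so the global bound has no pole.

Our results have limitations. Theorem~\ref{main} assumes equal relaxation frequencies and couplings of order $\e$, and its constants $\e_0$ and $\mu_0$ are not explicit. Its sharp bounds concern time averages. We have not determined the stability of the extremal solutions. The external modes and the folded branches computed in \cite{CSKR} occur farther from threshold and are not covered.

\appendix

\section{Uniform bound}\label{a:bound}

We prove Lemma~\ref{bound}. Here $c_0>0$ is a uniform constant, while $C_0$ may depend on the solution and all parameters. Split $\tilde x_j=v_j+\xi_j$, where
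\[
v_j'=-p_jv_j-q_jy_j,\quad v_j(0)=0,\qquad \xi_j'=-p_j\xi_j+f_j .
\]
For $t\ge\tau_k$, the function $\xi_j-(\delta_k/q_k)v_k(t-\tau_k)$ satisfies the last equation with $f_j$ replaced by $(\delta_k/q_k)(p_k-p_j)v_k(t-\tau_k)$. Since $p_j\ge c_0\e$, it follows that
\begin{equation}\label{xi}
\sup_{[0,T]}|\xi_j|\le C_0+C\e\sup_{[0,T]}|v_k|,\qquad \limsup|\xi_j|\le C\e\limsup|v_k| .
\end{equation}
Drop the index and note that $u'=v+\xi-cy$.

\emph{A first bound.} On an interval where $|\xi|\le\Xi$, the function $L=(v+\Xi)^2/2+q(1+y)$ satisfies
\begin{align*}
L'&=-pv^2+(q-p\Xi)v+q\Xi+q(1+y)(\xi-\Xi)-qcy(1+y)\\
&\le-c_0\e L+C(\e^{-1}+\e\Xi^2).
\end{align*}
Thus $\sup_{[0,T]}|v|\le C_0+C\sup_{[0,T]}|\xi|$. With \eqref{xi} and small $\e$, this bounds $v$, $\xi$ and then $y$, so the solution is global. Now let $V=\max_j\limsup|v_j|$ and $\Xi=\e+\max_j\limsup|\xi_j|$. Then $V\le C(\e^{-1}+\Xi)$ and $\Xi\le C\e(1+V)$. Hence $\Xi\le C$.

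\emph{The uniform bound.} Put $\Lambda=1+\Xi/\e\le C/\e$ and $\mathcal K=(v+\Xi)^2/2+q(y-u)$. For large $t$, using $y>-1$,
\[
\mathcal K'=-pv^2-p\Xi v+qy(\xi-\Xi)-qcy^2\le\e(-c_0v^2-c_0y^2+C\Lambda).
\]
Let $\ell=C_2\sqrt\Lambda$, with $C_2\ge1$ to be chosen. Let $[v]$ and $[u]$ be the truncations of $v$ to $[-\ell,\ell]$ and of $u$ to $[-\ell^2,0]$. For small $\e$, we have $v'\ge1/2$ when $|v|<\ell$ and $u\le-1$. Also $|v'|\le2$ when $|v|<\ell$ and $-1<u<0$. Finally, $|u'|\le|v|+C$ when $u<0$. Hence, almost everywhere,
\[
([v][u])'\le2v^2+C-\tfrac12\ell^2\,\mathbf 1,
\]
where $\mathbf 1$ is the indicator of $\{|v|<\ell,\ u\le-\ell^2\}$. The function $\mathcal G=\mathcal K+c_0\e[v][u]/4$ therefore satisfies
\[
\mathcal G'\le\e\big(-\tfrac12c_0v^2-c_0y^2+C_1\Lambda-\tfrac18c_0\ell^2\,\mathbf 1\big),
\]
with $C_1$ independent of $C_2$. Choose $c_0C_2^2/8\ge C_1+1$. Then $\mathcal G'\le-\e$ unless $|v|<\ell$, $|y|<\ell$ and $u>-\ell^2$, and in that set $\mathcal K\le C\Lambda$. Everywhere, $|\mathcal G-\mathcal K|\le C\e\ell^3\le C\Lambda$. It follows that $\limsup\mathcal K\le C\Lambda$.

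Consequently $V^2\le C\Lambda\le C(1+V)$. So $V$, $\Lambda$ and $\limsup\mathcal K$ are uniformly bounded. This bounds $u$ and $x=v+\xi-cy$.

\section{Harmonic estimates}\label{a:harm}

We prove Lemma~\ref{harm}. Let $U$ denote the delay by $\tau_k$. The model gives
\begin{equation}\label{Dz}
Dz_j=iz_j-r_j+i(\alpha_jx_j-cr_j+\delta_kUy_k).
\end{equation}
By stationarity, H\"older's inequality and $\ip{Dz_j^4}=0$,
\begin{equation}\label{z2}
\|(D-2i)z_j^2\|=O(\sigma\sqrt Q),\qquad \ip{z_j^4}=O(\sigma Q).
\end{equation}
In particular, $\|r_j\|^2=(\ip{|z_j|^4}-\Re\ip{z_j^4})/8=9h_j+O(\sigma Q)$.

\emph{Off-band components.} Let a multiplier satisfy $|\chi(\omega)-\chi(2)|\le C|\omega-2|$. By \eqref{z2}, it acts on $z_j^2$ as the constant $\chi(2)$, with error $O(\sigma\sqrt Q)$ in norm. Applied to $\Pi$, this gives $\|R_j\|=O(\sigma\sqrt Q)$.

Outside the band, $|P_j(i\omega)|\ge c_0(1+\omega^2)$. So \eqref{f} gives $\|y_j^\perp\|\le C\sqrt Q+C\e\|y_k^\perp\|$. Hence $\|y_j^\perp\|=O(\sqrt Q)$ and $\|f_j^\perp\|=O(\e\sqrt Q)$. The multiplier that takes $r$ to $y^\perp$ is $-(i\omega+p)/P(i\omega)$ off the band, and equals $2i/3+O(\e)$ at $\omega=2$. The multiplier for $x^\perp=Dy^\perp+r^\perp$ is bounded and equals $-1/3+O(\e)$ there. Thus, with errors $O(\sigma\sqrt Q)$ in norm,
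\begin{equation}\label{perp}
y_j^\perp=\tfrac13\Re z_j^2,\qquad x_j^\perp=-\tfrac13r_j=-\tfrac16\Im z_j^2 .
\end{equation}

\emph{Cubic moments.} Let $m_3$ be the supremum of $|\ip{\phi_1\phi_2\phi_3}|$, where each factor is one of $z_1,\bar z_1,z_2,\bar z_2$ with an arbitrary time shift. It is finite because $\mathcal A$ is bounded. By \eqref{Dz}, the derivative of such a product is $\pm i$ or $\pm3i$ times the product, plus $O(\e)$ multiples of products of the same kind, plus quartic terms. Its mean is zero, so $m_3\le C(\e m_3+Q)$ and $m_3=O(Q)$.

Now $\ip{Dx^3}=0$ and \eqref{f} give
\[
\ip{x,r}=-\ip{x^2y}=-\ip{x^2(f-\alpha x+cr)}=O(\e Q).
\]
Since $\ip{X,R}=\ip{x,r}-\ip{x^\perp,r}$, equation \eqref{perp} proves \eqref{XR}.

\emph{Phase locking.} We have $-\delta_kUY_k=F_j=\alpha_jX_j+\zeta_cY_j+G_j$ and $-\delta_kUX_k=DF_j-\delta_kUR_k$. In the second relation substitute $DX_j$ from \eqref{G} and $DY_j=X_j-R_j$. Restoring the off-band parts, we find
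\[
Uz_k=-i(\alpha_j/\delta_k)z_j+\varrho_1+\varrho_2,\qquad |\varrho_1|\le C\e|z_j|,\quad \|\varrho_2\|\le C(\sqrt\Gamma+\sqrt Q).
\]
Factoring the difference of squares and using $|z_j|,|z_k|\le M$ gives
\begin{equation}\label{lock}
\|Uz_k^2+(\alpha_j/\delta_k)^2z_j^2\|=O(\sigma\sqrt Q+\sigma\sqrt\Gamma).
\end{equation}
This proves \eqref{hh}. Moreover, by \eqref{perp}, \eqref{lock} and \eqref{z2},
\begin{align*}
\ip{x_j^\perp,f_j^\perp}&=\frac{\delta_k}{18}\ip{\Im z_j^2\,\Re Uz_k^2}+O(\e\sigma Q)\\
&=-\frac{\alpha_j^2}{36\delta_k}\Im\ip{z_j^4}+O(\e\mathcal E)=O(\e\mathcal E).
\end{align*}

\emph{Energy balance.} Since $\ip{x,y}=\ip{D(y-u)}=0$, equation \eqref{f} gives $\ip{x,f}=\alpha\|x\|^2-c\ip{x,r}$. Its projection gives $\ip{X,F}=\ip{X,Y}+\alpha\|X\|^2-c\ip{X,R}$. Subtracting,
\[
\ip{X,Y}-c\ip{X,R}=\alpha\|x^\perp\|^2-c\ip{x,r}-\ip{x^\perp,f^\perp}.
\]
As $\|x^\perp\|^2=h+O(\sigma Q)$, this is \eqref{XY}.

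\section{Periodic solutions: coefficients}\label{a:per}

Put $\psi_j=y_j-\ln(1+y_j)$ and $J_j(\lambda)=\lambda^2+p_j\lambda$. The model is equivalent to $P_j(D)y_j-J_j(D)\psi_j=f_j$. Let $\Lambda_k=\delta_ke^{-i\omega\tau_k}$ be complex unknowns of size $O(\e)$, and set $\Lambda_k^{(m)}=|\Lambda_k|(\Lambda_k/|\Lambda_k|)^m$. The Fourier coefficients satisfy
\begin{equation}\label{four}
P_j(im\omega)y_{j,m}-J_j(im\omega)\psi_{j,m}=-\Lambda_k^{(m)}y_{k,m},\qquad y_{j,\pm1}=B_j .
\end{equation}

\emph{Other harmonics.} For $m\ne\pm1$ and $\omega$ near $1$, the ratio $J_j/P_j$ is bounded and $1/P_j=O((1+m^2)^{-1})$. The contraction principle in the algebra of absolutely convergent Fourier series solves these equations, with $y_{j,m}$ of total size $O(S)$. Thus $A_j=S_j(1+O(S))$, and the equation for $m=0$ gives $y_{j,0}=0$.

The solution is analytic in $(B_1,B_2)$ on a fixed polydisc. It is Lipschitz in $(\e,\omega,\Lambda_1,\Lambda_2)$, because the Lipschitz constant $O(1+|m|)$ of $\Lambda_k^{(m)}$ is offset by $1/P_j$. Cauchy's estimates give the corresponding bounds for its Taylor remainders in $(B_1,B_2)$.

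\emph{The fundamental.} The equation for $m=1$ is \eqref{ZB}, with
\begin{equation}\label{Zdef}
Z_j=P_j(i\omega)-J_j(i\omega)\frac{\psi_{j,1}}{B_j},\qquad \frac{\psi_{j,1}}{B_j}=y_{j,2}-B_j^2+O(S^{3/2}).
\end{equation}
At $\e=\Lambda_1=\Lambda_2=0$ the two lasers are identical and uncoupled, and all coefficients are real. The nonlinear term in $Z_j$ is then a real analytic function $\Phi(S_j,\omega)$, the same for both lasers; it is even in $B_j$ by a half-period shift. At $\omega=1$ we have $y_{j,2}=2B_j^2/3$ to leading order, so $\Phi(0,\omega)=0$ and $\partial_S\Phi=-1/6+o(1)$. In general,
\begin{equation}\label{Zgen}
Z_j=1-\omega^2+\Phi(S_j,\omega)+i\alpha_j\omega+O(\e S).
\end{equation}

Restrict $\omega$ to the interval where $|1-\omega^2+\Phi(S_1,\omega)|\le\e$. There $Z_j=O(\e)$ for both $j$, and $Z_j$ has Lipschitz constant $O(S)$ in $(\Lambda_1,\Lambda_2)$. Hence \eqref{ZB} has a solution by contraction, continuous in $\omega$. The resulting $y_j$ solves the equation in the sense of distributions, and therefore classically. Equation \eqref{Zgen} gives \eqref{Z1}, the values of $\zeta_j$ at the endpoints, and $\omega^2=1-\zeta_j-S_j/6+o(S)$.

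\emph{The nonlinear loss.} Suppose $\zeta_j=o(\e)$. To second order in the amplitudes, \eqref{four} gives
\[
y_{j,2}=\frac{J_j(2i\omega)}{2P_j(2i\omega)}B_j^2-\frac{\Lambda_k^{(2)}y_{k,2}}{P_j(2i\omega)} .
\]
By \eqref{ZB}, $\Lambda_k=-i\alpha_j(B_j/B_k)(1+o(1))$. So $\Lambda_k^{(2)}$ is real up to $o(\e)$, and the second term contributes $o(\e S)$ to $\Im Z_j$. The higher-order remainders are real at $\e=0$ and contribute $O(\e S^{3/2})$. For the first term,
\begin{align*}
-J_j(i)\Big[\frac{J_j(2i)}{2P_j(2i)}-1\Big]&=(1-ip_j)\Big[-\frac13-\frac{ip_j}3+\frac{4i\alpha_j}9\Big]+O(\e^2)\\
&=-\frac13+\frac{4i\alpha_j}9+O(\e^2).
\end{align*}
Replacing $\omega=1$ by $\omega=1+o(1)$ changes the imaginary part by $o(\e)$. Therefore $\Im Z_j=\alpha_j(\omega+2S_j/9+o(S))$. Squaring and using the formula for $\omega^2$ gives \eqref{Z2}, since $4/9-1/6=5/18$.

\end{document}
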